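\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{\bf Sharp causality bounds on the compactness\\ of static relativistic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static, spherically symmetric perfect fluid stars in general relativity are
considered for an arbitrary equation of state whose squared sound speed is at
most $\kappa\in(0,1]$. Phase transitions are allowed. It is proved that every
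such star has the same mass $M$ and radius $R$ as a star obeying an affine law
$p=\kappa(\rho-e)$, and that the latter can be taken radially stable when the
former is. The optimal upper bounds for $M/R$, with and without stability,
follow. For $\kappa=1$ this establishes the causality limit $R\gtrsim 2.82\,M$
for stable neutron stars, which has rested on numerical and formal variational
arguments. The proof is a phase plane analysis and uses no numerical computation.
\end{abstract}

\section{Introduction and main results}

This paper deals with the Tolman--Oppenheimer--Volkoff system
\begin{equation}\label{TOV}
m'=4\pi r^2\rho,\qquad p'=-(\rho+p)\,\frac{m+4\pi r^3p}{r(r-2m)},\qquad r>0,
\end{equation}
for the mass $m$, the pressure $p$ and the energy density $\rho$ of a static
spherical star, in units where the speed of light and the gravitational constant
equal one. The equation of state $\rho=\varrho(p)$ is not specified. We only
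require, for a given $\kappa\in(0,1]$, that
\begin{equation}\label{EOS}
\varrho(p_1)>0,\qquad \varrho(p_2)-\varrho(p_1)\ge k\,(p_2-p_1)
\quad\text{for } 0<p_1<p_2,\qquad k:=1/\kappa .
\end{equation}
For a smooth law this means $0<dp/d\rho\le\kappa$, so that $\kappa=1$ expresses
causality. Jumps of $\varrho$ model first order phase transitions.

Since the equation of state of dense matter is unknown, bounds on the compactness
$M/R$ which hold for a whole class of laws are of particular interest. Three
classes have been studied.

$\bullet$ If the density does not increase outwards, then $M/R<4/9$ by Buchdahl's
theorem \cite{Bu}. Sharp bounds under pointwise energy conditions, without
monotonicity, are found in \cite{Bo,An,KS}.

$\bullet$ If moreover $p\le\rho$, then $M/R\le3/8$ \cite{BH}. This applies under
\eqref{EOS}, and is to our knowledge the best bound proved so far for $\kappa=1$.

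$\bullet$ If the sound speed itself is bounded, the extremal stars are expected to
obey an affine law $\rho=kp+e$ with constant $e$. This expectation goes back to the
variational argument of Rhoades and Ruffini \cite{RR} for the maximum mass, see
also \cite{Ha}. For the compactness of stable stars it emerged from the computations
of Lindblom \cite{Li}, Glendenning \cite{Gl}, and Koranda, Stergioulas and Friedman
\cite{KSF}, and it yields $M/R\lesssim0.354$ when $\kappa=1$ \cite{HLZ,LP}. Without
stability, Fujisawa, Saida, Yoo and Nambu \cite{FSYN} obtained the value $0.3636$
by combining a variational argument with numerical integration, see also \cite{UV}.

The affine law is commonly called the \emph{maximally compact} equation of state
\cite{LP}, but we know of no proof of either extremal property. The difficulty is
that solutions to \eqref{TOV} are not ordered by their equations of state: the mass
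and the compactness are not monotone even along the affine family. Our aim is to
prove both properties, for every $\kappa\in(0,1]$.

\medskip

\noindent\textbf{Main results.} A \emph{$\kappa$-star} is a Lipschitz solution
$(m,p)$ to \eqref{TOV} on an interval $[0,R]$, with $\rho=\varrho(p)$ for some
left-continuous $\varrho$ satisfying \eqref{EOS}, such that $m(0)=0$, $2m<r$ on
$(0,R]$, $p>0$ on $[0,R)$ and $p(R)=0$. We set $M=m(R)$ and $\rho(R)=\rho(R-)$.
The function
\[
e(r):=\rho(r)-k\,p(r)
\]
is non-negative, non-increasing and right-continuous, and the star is called
\emph{affine} if $e$ is constant. Up to the scaling
$(r,m,p,\rho)\mapsto(\lambda r,\lambda m,\lambda^{-2}p,\lambda^{-2}\rho)$, there is
exactly one affine star for each value of $\theta:=p(0)/\rho(0)\in(0,\kappa)$. Its
scale invariant compactness and mass are denoted by
\[
\cC(\theta):=M/R,\qquad \cM(\theta):=M\sqrt e .
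\]
The first result needs neither stability nor any regularity of $\varrho$.

\begin{theorem}\label{th1}
Let $\kappa\in(0,1]$. For any $\kappa$-star and any $r_0\in(0,R]$ there is an affine
star $(\bar m,\bar p,\bar\rho)$ such that
\[
\bar m(r_0)=m(r_0),\qquad \bar p(r_0)=p(r_0),\qquad \bar\rho(r_0)\ge\rho(r_0).
\]
Moreover, $\cC$ attains its maximum on $(0,\kappa)$, and the optimal bound for
$\kappa$-stars is
\[
M/R\le\max\cC .
\]
\end{theorem}

In applications the equation of state is known at low pressure. Theorem~\ref{th1}
then reduces all its possible continuations to a one-parameter family.

\begin{corollary}\label{cor1}
Let a left-continuous $\varrho$ satisfying \eqref{EOS} be prescribed on $(0,p_0]$.
Any pair $(M,R)$ realized by a $\kappa$-star whose equation of state extends
$\varrho$ is also realized with
$\varrho(p)=\varrho(p_0)+\Delta+k(p-p_0)$ for $p>p_0$, for some $\Delta\ge0$.
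\end{corollary}

We next turn to stars which are radially stable in the sense of Chandrasekhar,
see Definition~\ref{def.st}.

\begin{theorem}\label{th2}
Let $\kappa\in(0,1]$. There is a unique $\theta_*\in(0,\kappa)$ such that an affine
star is stable if and only if $\theta\le\theta_*$. The functions $\cC$ and $\cM$ are
increasing on $(0,\theta_*]$, and $\theta_*$ is the first local maximum of $\cM$.
Every stable $\kappa$-star has the same mass and radius as a stable affine star, and
satisfies
\begin{equation}\label{bounds}
M/R\le\cC(\theta_*),\qquad M\sqrt{\rho(R)}\le\cM(\theta_*).
\end{equation}
Equality holds in either inequality if and only if the star is affine with
$\theta=\theta_*$.
\end{theorem}

\begin{remark}\rm
The constants are thus determined by a single family of solutions to \eqref{TOV}.
For $\kappa=1$, the values reported in \cite{HLZ,LP,UV} are
$\cC(\theta_*)\approx0.354$, $\cM(\theta_*)\approx0.0851$ and $\max\cC\approx0.364$.
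These decimal values are neither used nor certified here.
\end{remark}

\begin{remark}\rm
In Theorem~\ref{th2}, the perturbations obey the same equation of state as the
equilibrium. We make no claim about perturbations with frozen composition, nor about
rotating or anisotropic stars.
\end{remark}

\noindent\textbf{Comments on the techniques.} The method is adapted from the work of
Iagar, Lauren\c{c}ot and S\'anchez \cite{ILS} on eternal solutions to a porous medium
equation. There, a scale invariant equation becomes a planar system in which a
parameter turns the vector field, as in Duff's rotated families \cite{Du}. Two orbits,
written as graphs, move in opposite directions with the parameter, and they bound
invariant regions for other values of it. Here the plane is that of Bondi \cite{Bo},
and the density turns the vector field. Bondi already observed that the sense of
rotation is given by an explicit function, called $h$ below.

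Two new features have to be handled. The parameter varies along a star, and $h$
changes sign, so that the affine orbits eventually cross each other.
Section~\ref{sec.form} sets up the equations. In Section~\ref{sec.aux} we show that,
at fixed $m/r$, the pressure and the density of the affine stars have opposite
monotonicity in $\theta$ until their orbits fold. In Section~\ref{sec.inv} we fit an
affine star to a given star at each radius, in the spirit of the fields of extremals
of the calculus of variations. This produces an invariant region, whence
Theorem~\ref{th1}. For Theorem~\ref{th2} we also compare the solutions to two Riccati
equations describing radial perturbations. The proofs are completed in
Section~\ref{sec.proofs}.

\section{Stars and their radial perturbations}\label{sec.form}

\subsection{An alternative formulation}

Let $s=\ln r$ and
\[
u=\frac mr,\qquad b=4\pi r^2p,\qquad v=4\pi r^2\rho-u .
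\]
The following notation is used throughout:
\begin{gather*}
f=\frac1{1-2u},\qquad g=f(u+b),\qquad h=2b-g(u+b),\qquad l=\frac u{u+b},\qquad d=fu=lg,\\
w=u+b+v=4\pi r^2(\rho+p),\qquad E=u+v-kb=4\pi r^2e .
\end{gather*}
Then \eqref{TOV} reads
\begin{equation}\label{plane}
u_s=v,\qquad b_s=h-gv ,
\end{equation}
while, in the sense of measures,
\begin{equation}\label{veq}
\mathrm dv=F(u,b,v)\,\mathrm ds+4\pi r^2\,\mathrm de,\qquad
F(u,b,v):=2u+v-kg(u+b+v).
\end{equation}
The vector field in \eqref{plane} is $vX+h\partial_b$, where
$X:=\partial_u-g\,\partial_b$. One checks that
\begin{equation}\label{Xid}
Xf=2f^2,\quad Xg=f(1+g),\quad Xh=-4g,\quad \partial_bg=f,\quad \partial_bh=2-2g .
\end{equation}
Along a $\kappa$-star, $u$ and $b$ are locally Lipschitz and \eqref{plane} holds
everywhere for right derivatives. Also $e>0$ on $[0,R)$. Otherwise $p$ would solve
$p_s=-(k+1)gp$ near $R$ and could not vanish.

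The next lemma is a form of Buchdahl's inequality.

\begin{lemma}\label{lem.B}
Consider a solution to \eqref{TOV} with $m(0)=0$, $p(0)>0$, and with bounded, positive
and non-increasing density. As long as $p\ge0$, we have $v\le2u$ and $g<2+2l$.
\end{lemma}

\begin{proof}
The first inequality says that $\rho$ does not exceed its mean over the ball. The
second is equivalent to $Y:=(1-2u)(1+2l)^2>1$. It holds where $h\ge0$, since
$g\le2-2l$ there, and in particular near the center. Where $h<0$, \eqref{plane} gives
\[
(\ln Y)_s=-\frac{2(2u-v)h}{(u+b)(3u+b)}\ge0 . \qedhere
\]
\end{proof}

\subsection{Radial stability}

Whenever stability is discussed, we assume that $\varrho$ is $C^1$ outside a finite set
and that $\varrho'$ is bounded on $[p_1,p(0)]$ for each $p_1>0$. We set
$c^2=1/\varrho'(p)\le\kappa$. Let $N>0$ be the lapse, which solves $N_s=gN$. Let
$r_j\in(0,R)$ be the radii where $\rho$ jumps, and let $[\cdot]_j$ denote the outer
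value minus the inner value at $r_j$. Define
\[
\alpha=\frac{N^3\sqrt f\,(\rho+p)\,c^2}{r^2},\quad
\beta=\frac{N^3\sqrt f\,(\rho+p)(4g-fh)}{r^4},\quad
\gamma_j=\frac{r^3}{N^3g\sqrt f}\Big[\frac1{\rho+p}\Big]_j ,
\]
the last one being evaluated at $r_j$. Note that $4g-fh\ge2g$, so that $\beta>0$.

\begin{definition}\label{def.st}
A $\kappa$-star is \emph{stable} if
\[
Q[\zeta]:=\int_0^R\big(\alpha\,\zeta'^2-\beta\,\zeta^2\big)\,dr
+\sum_j\frac{[\zeta]_j^2}{\gamma_j}\ge0
\]
for all $\zeta$ which are Lipschitz between the radii $r_j$ and satisfy $\zeta(0)=0$ and
$\zeta'=O(r^2)$.
\end{definition}

The integral is Chandrasekhar's form \cite{Ch}, \cite[Chapter~26]{MTW}, with $N\zeta/r^2$
the radial displacement. The sum is what results from smoothing the jumps, and it
corresponds to the rapid conversion junction conditions of \cite{PFL}.

Let $(\hat m,\hat p)$ solve the linearization of \eqref{TOV}, with the same equation of
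state and with $\hat m(0)=0$, $\hat p(0)=1$. Set
\[
\eta=\frac{\hat m}r,\qquad \psi=\frac{\hat p}{\rho+p},\qquad P=w\psi+g\eta .
\]
At the radii $r_j$ the solution is continued so that $\psi$ and $P$ are continuous.
Between them,
\begin{equation}\label{lin}
\eta_s=c^{-2}w\psi-\eta,\qquad \psi_s=-f(1+2g)\eta-fw\psi .
\end{equation}
Using $w_s=2w-(1+c^{-2})gw$ and $g_s=fv(1+g)+fh$, we deduce
\begin{equation}\label{Peq}
P_s=(2-2g-fv)P-(4g-fh)\eta .
\end{equation}

\begin{lemma}\label{lem.J}
If a $\kappa$-star is stable, then $P>0$ and $\eta>0$ on $(0,R)$. Conversely, an affine
star with $P>0$ on $(0,R)$ is stable.
\end{lemma}

\begin{proof}
Set $\zeta_0=r^3\eta/(Nw)$ and $\Phi=N^2\sqrt f\,P/(4\pi r^2)$. By \eqref{lin} and
\eqref{Peq},
\[
\alpha\zeta_0'=\Phi,\qquad \Phi'=-\beta\zeta_0,\qquad [\zeta_0]_j=\gamma_j\Phi(r_j).
\]
We have $\zeta_0(0)=0$ and $\Phi(0)>0$, so $\zeta_0$ is positive and increasing as long as
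$P>0$. Suppose that $P$ has a first zero $r_1\in(0,R)$, and let
$\zeta(r)=\zeta_0(\min\{r,r_1\})$. Integration by parts gives
$Q[\zeta]=-\zeta_0(r_1)^2\int_{r_1}^R\beta\,dr<0$, which proves the first statement. The
second one follows from the identity
\[
Q[\zeta]=\int_0^R\alpha\zeta_0^2\big((\zeta/\zeta_0)'\big)^2dr
+\frac{\Phi(R)\zeta(R)^2}{\zeta_0(R)} . \qedhere
\]
\end{proof}

We shall follow the direction of $(\eta,\psi)$ by means of two variables:
\[
q=\frac\eta\psi\quad\text{where }\psi>0,\qquad
\tau=\frac{-2(u+b)\psi}{P-(3u+b)\psi}\quad\text{where }\psi\le0\le P .
\]
Observe that $\tau\ge0$ and
\begin{equation}\label{omega}
\omega:=2-(1+2l)\tau=\frac{2P}{P-(3u+b)\psi}\ge0 .
\end{equation}

\begin{lemma}\label{lem.Ric}
Define
\begin{align*}
G_1&=k+fq, & H_1&=k(u+b)+(g-1)q+f(1+2g)q^2,\\
G_2&=\frac{\tau(2+g-f\tau)}{u+b}, & H_2&=2+4g+(1-g-6d)\tau-2uG_2 .
\end{align*}
Then $q_s\ge vG_1+H_1$, with equality for affine stars, and the jumps of $q$ are
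positive. The function $\tau$ is continuous and $\tau_s=vG_2+H_2$.
\end{lemma}

\begin{proof}
By \eqref{lin}, $q_s=c^{-2}w+(fw-1)q+f(1+2g)q^2$, and $c^{-2}\ge k$. The sign of the jumps
follows from $gq=P/\psi-w$. Next, where $\psi\ne0$ we have
\begin{equation}\label{ytau}
\tau=-\frac2{fy},\qquad y:=\frac\eta\psi-\frac{2u-v}g .
\end{equation}
Since $v_s=2u+v-c^{-2}gw$, the sound speed cancels in the equation for $y$:
\[
y_s=f(1+2g)y^2+(g+2d-1)y+\frac{2u-v}{u+b}\big((2+3g)y+2\big).
\]
Together with $f_s=2f^2v$, this gives $\tau_s=2+4g+(1-g-6d)\tau-(2u-v)G_2$.
\end{proof}

\section{An auxiliary dynamical system}\label{sec.aux}

When $e$ is constant, \eqref{plane} and \eqref{veq} form the autonomous system
\begin{equation}\label{sys}
u_s=v,\qquad b_s=h-gv,\qquad v_s=F(u,b,v),
\end{equation}
along which $E_s=2E$. Where $v>0$, an orbit is a graph $b=B(u)$, $v=V(u)$, and
\begin{equation}\label{graph}
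B'=-g+\frac hV,\qquad V'=\frac{F(u,B,V)}V .
\end{equation}
Two facts will be used repeatedly. First,
\begin{equation}\label{Fb}
F_b=-k(fv+2g)<0\quad\text{for } v\ge0,\ u+b>0 .
\end{equation}
Second, \eqref{Xid} gives $dh/du=-4g+(2-2g)h/V$ along a graph. Hence $h$ vanishes at most
once on it, passing from positive to negative values.

\subsection{Local behavior near the origin}

\begin{lemma}\label{lem.0}
For each $\theta\in[0,\kappa]$ there is a unique orbit of \eqref{sys} leaving the origin
into $\{u>0\}$ with $b/u\to3\theta$. There is $u_\circ>0$ such that these orbits are graphs
$B(u,\theta)$, $V(u,\theta)$, smooth on $[0,u_\circ]\times[0,\kappa]$, with
\begin{equation}\label{exp}
B=3\theta u-\tfrac32u^2+O(\theta u^2+u^3),\qquad B_\theta>0>V_\theta,\qquad V>0
\quad\text{for }0<u\le u_\circ .
\end{equation}
\end{lemma}

\begin{proof}
The origin is a hyperbolic critical point with eigenvalues $2,2,-1$. Its unstable manifold
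is analytic, and identification of the Taylor coefficients shows that it is a graph
\begin{equation}\label{Wu}
v=2u-\frac k5(u+b)(3u+b)+O\big(|(u,b)|^3\big).
\end{equation}
On it the system reads $(u,b)_s=2(u,b)+O(|(u,b)|^2)$. The eigenvalues $(2,2)$ are positive
and non-resonant, so this system is analytically linearizable by Poincar\'e's theorem
\cite[Chapter~5]{Ar}. The orbits are therefore the images of the rays
$e^{2s}(1,3\theta)$ under an analytic map tangent to the identity. This gives the
smoothness and $B_\theta=3u+O(u^2)$. Inserting $\theta=0$ in \eqref{graph} gives the
coefficient $-3/2$. The signs of $V$ and $V_\theta$ follow from \eqref{Wu}.
\end{proof}

Since $E/u\to3(1-k\theta)$, we have $E>0$ on the orbit if $\theta<\kappa$ and $E=0$ if
$\theta=\kappa$. From now on $\theta\in(0,\kappa]$. As long as $b\ge0$, Lemma~\ref{lem.B}
keeps the orbit in a compact subset of $\{u<1/2\}$. Also $p/\rho\le\theta$ and
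$u+v\le3u$, whence
\begin{equation}\label{bsmall}
b\le3\theta u .
\end{equation}
If $\theta<\kappa$, then $E$ grows like $e^{2s}$ while $E\le3u$, so $b$ vanishes at a finite
value of $s$. Up to this point, called its \emph{surface}, the orbit is the affine star with
parameter $\theta$. Translations in $s$ correspond to the scaling. If $\theta=\kappa$, then
$b$ stays positive.

\subsection{Opposite monotonicity}

\begin{proposition}\label{prop.mon}
There is a continuous function $\bar u:(0,\kappa]\to(0,1/2)$, with $\bar u(0+)=0$, such that
the orbit with parameter $\theta$ is a graph over $(0,\bar u(\theta)]$ and the following
hold.
\begin{itemize}
\item[(a)] $V>0$ and $V_\theta<0$ on $(0,\bar u]$, while $B>0$ and $B_\theta>0$ on
$(0,\bar u)$.
\item[(b)] At $u=\bar u$ we have $h<0$, and at least one of $B$ and $B_\theta$ vanishes.
Each of them which vanishes has a negative derivative in $u$.
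\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} If $\theta=\kappa$, then $v$ vanishes somewhere. Indeed, the orbit then
solves $u_s=kb-u$, $b_s=b(2-(k+1)g)$. If $v=u_s$ stayed positive, the orbit would converge,
with $u$ monotone, to the critical point where $u=kb$ and $g=2/(k+1)\le1$. The linearization
there has trace $-(1+g)$ and determinant $2+2kg^2$. This point is thus a focus, a
contradiction.

\smallskip
\textbf{Step 2.} View $(u,b,v)$ as smooth functions of $(s,\theta)$ and set
\[
\sigma=v\,b_\theta-b_su_\theta,\qquad \phi=v_su_\theta-v\,v_\theta .
\]
Where the orbit is a graph, $\sigma=VB_\theta$ and $\phi=-VV_\theta$. Both are positive for
$s$ close to $-\infty$. From \eqref{sys} and the definitions we get
\begin{equation}\label{minor}
\phi_s=F_v\,\phi-F_b\,\sigma,\qquad
v_s\sigma+b_s\phi=v\,(v_sb_\theta-b_sv_\theta).
\end{equation}
Let $s_1$ be the first zero of $bv\sigma$. It is finite by Step~1 and the discussion following
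\eqref{bsmall}. By \eqref{Fb} and \eqref{minor}, $\phi>0$ on $(-\infty,s_1]$.

Assume for contradiction that $v(s_1)=0$. At $s_1$ we then have $b_s=h$ and
$0\ge v_s=2E+kh$, so $h\le0$. The second identity in \eqref{minor} reads
$v_s\sigma+h\phi=0$. Both terms are non-positive, so $h=0$, and then $v_s=2E\ge0$ forces
$v_s=0$. The orbit has reached a critical point, which is impossible. Thus $v(s_1)>0$, and
(a) holds with $\bar u(\theta):=u(s_1)$.

\smallskip
\textbf{Step 3.} If $B(\bar u)=0$, then $h=-gu<0$, and $B'<0$ by \eqref{graph}. Next,
\eqref{graph} yields
\[
\partial_uB_\theta=\Big(\frac{2-2g}V-f\Big)B_\theta-\frac{h\,V_\theta}{V^2}.
\]
If $h\ge0$ at $\bar u$, then $h>0$ on $(0,\bar u)$. The last term is then a positive source,
and $B_\theta(\bar u)>0$. Hence $B_\theta(\bar u)=0$ implies $h<0$ and
$\partial_uB_\theta<0$. This proves (b). The continuity of $\bar u$ follows, since the zeros
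are simple, and $\bar u(0+)=0$ by \eqref{exp}.
\end{proof}

We set
\[
\Sigma:=\{(\theta,u):0<\theta\le\kappa,\ 0<u\le\bar u(\theta)\}.
\]
For every $u_1>0$, the set $\Sigma\cap\{u\ge u_1\}$ is compact. We also need to compare two
distinct orbits.

\begin{lemma}\label{lem.two}
Let $0<\theta_1<\theta_2\le\kappa$. Suppose that both orbits are graphs $(B_i,V_i)$ over
$(0,u_1]$, with $V_i>0$ and $0\le B_1\le B_2$. Then $V_1>V_2$ on $(0,u_1]$. If $B_1$ and $B_2$
meet in $(0,u_1]$, then $B_1'>B_2'$ at the first meeting point.
\end{lemma}

\begin{proof}
Near $u=0$ we have $B_1<B_2$ and $V_1>V_2$ by Lemma~\ref{lem.0}. By \eqref{graph} and
\eqref{Fb}, there are locally bounded functions $a_1$, $a_2$ such that
\[
(V_1-V_2)'\ge a_1(V_1-V_2),\qquad
(B_2-B_1)'=a_2(B_2-B_1)+h(u,B_2)\Big(\frac1{V_2}-\frac1{V_1}\Big).
\]
The inequality gives $V_1>V_2$. As in Step~3 above, the equality shows that $B_2-B_1$ cannot
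vanish while $h(u,B_2)\ge0$. Thus $h<0$ at the first meeting point, and $(B_2-B_1)'<0$ there.
\end{proof}

\section{Invariant regions and trajectory analysis}\label{sec.inv}

\subsection{Fitting an affine orbit to a star}

Consider a $\kappa$-star. Suppose that $B(u(s),\theta(s))=b(s)$ on an interval, with $\theta$
continuous and $B_\theta>0$. We call $\theta(s)$ a \emph{fit} and
$\delta:=V(u,\theta)-v$ its \emph{gap}. Set $F_0:=F(u,b,0)$. From \eqref{plane}, \eqref{veq}
and \eqref{graph} we obtain
\begin{equation}\label{fit}
B_\theta\,\theta_s=\frac{h\,\delta}V,\qquad
\mathrm d\delta=\Lambda\,\delta\,\mathrm ds-4\pi r^2\,\mathrm de,\qquad
\Lambda:=\frac1V\Big(\frac{hV_\theta}{B_\theta}-F_0\Big).
\end{equation}
The affine orbit has $\bar E=E+\delta$. Hence $\delta\ge0$ implies $\theta<\kappa$ for $r<R$.

\begin{lemma}\label{lem.start}
There is a fit for $s$ close to $-\infty$. As long as it can be continued, $\delta\ge0$, and
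$\delta>0$ as soon as $e$ is not constant on $(0,r]$.
\end{lemma}

\begin{proof}
As $s\to-\infty$, we have $u\to0$ and $b/u\to3p(0)/\rho(0)\in(0,3\kappa)$, so the fit exists by
Lemma~\ref{lem.0}. Moreover $\delta\to0$ and $\Lambda\to-1$. Since $\mathrm de\le0$, it remains
to integrate \eqref{fit} from $-\infty$.
\end{proof}

\subsection{An invariant region}

The fit may reach a point where $B_\theta=0$. To go further, we always select the smallest
admissible value of $\theta$.

If $v>0$ along the orbit $\theta$ up to and including its surface, we set $U(\theta)=\infty$.
Otherwise $U(\theta)$ is the value of $u$ at the first zero of $v$. For $u<U(\theta)$, let
$B^+(u,\theta)=B(u,\theta)$ before the surface and $B^+(u,\theta)=0$ beyond it. The set
$\{u<U(\theta)\}$ is relatively open and contains $\Sigma$. On it, $B^+$ is continuous and
$B^+\le3\theta u$. Also $U(\theta)=\infty$ for small $\theta$.

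We call a pair $(\theta,u)$ \emph{minimal} if $u<U(\theta')$ for all $\theta'\le\theta$ and
$B^+(u,\theta')<B^+(u,\theta)$ for all $\theta'<\theta$. Let $\cR$ be the set of points
$(u,B(u,\theta))$ with $(\theta,u)$ minimal. Each point of $\cR$ comes from exactly one minimal
pair, and we set $\cV(u,B(u,\theta)):=V(u,\theta)$.

\begin{lemma}\label{lem.R}
(a) If $(\theta,u_1)$ is minimal, then $B^+(\cdot,\theta')<B(\cdot,\theta)$ on $(0,u_1]$ for all
$\theta'<\theta$, and $(\theta,u_1)\in\Sigma$.

(b) If $(u_n,b_n)\in\cR$ converges to $(u,b)\in(0,\infty)^2$, then $(u,b)\in\cR$ and
$\cV(u,b)\ge\limsup\cV(u_n,b_n)$.
\end{lemma}

\begin{proof}
(a) Consider the set of $\theta'\in(0,\theta)$ such that $B^+(\cdot,\theta')$ meets
$B(\cdot,\theta)$ in $(0,u_1]$. By \eqref{exp} and minimality, the meeting points lie in
$[u_\circ,u_1)$. This set is therefore closed in $(0,\theta)$, and by \eqref{bsmall} it contains
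no small $\theta'$. It is open, because the first meeting is transversal by Lemma~\ref{lem.two}.
Hence it is empty. It follows that $B_\theta(\cdot,\theta)\ge0$ on $(0,u_1]$. As
$B(\cdot,\theta)>0$ there, Proposition~\ref{prop.mon}~(b) gives $u_1\le\bar u(\theta)$.

(b) Along a subsequence realizing the upper limit, the minimal pairs converge to some
$(\theta,u)\in\Sigma$ with $B(u,\theta)=b$. Let $\theta'<\theta$. By (a), $U(\theta')\ge u$ and
$B^+(\cdot,\theta')\le B(\cdot,\theta)$ on $(0,u)$. By Lemma~\ref{lem.two},
$V(\cdot,\theta')>V(\cdot,\theta)$ on $(0,u)$ as long as the orbit $\theta'$ has not passed its
surface. Since $V(u,\theta)>0$, this excludes $U(\theta')=u$. Now let $\theta'\le\theta$ be the
smallest solution to $B^+(u,\theta')=b$. Then $(\theta',u)$ is minimal, and
$V(u,\theta')\ge V(u,\theta)$ by Lemma~\ref{lem.two}.
\end{proof}

\begin{proposition}\label{prop.inv}
Along any $\kappa$-star, $(u,b)\in\cR$ and $v\le\cV(u,b)$ for $0<r<R$.
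\end{proposition}

\begin{proof}
Fix $s_0<\ln R$. By Lemmas~\ref{lem.0} and~\ref{lem.start}, the statement holds at some
$s_1<s_0$. From now on we write $\delta=\cV(u,b)-v$.

\smallskip
\textbf{Step 1.} Assume first that $\delta(s_1)>0$. Let $u_1>0$ be the minimum of $u$ on
$[s_1,s_0]$. By Proposition~\ref{prop.mon}, $hV_\theta>0$ near the zeros of $B_\theta$ in
$\Sigma$. Hence there is $L>0$ such that, on $\Sigma\cap\{u\ge u_1\}$, we have $-F_0/V>-L$, and
$\Lambda>-L$ wherever $B_\theta>0$. Define
\[
I:=\big\{s\in[s_1,s_0]:\ (u,b)(s)\in\cR,\ \ \delta(s)\ge\delta(s_1)e^{-L(s-s_1)}\big\}.
\]
The jumps of $v$ are negative, so Lemma~\ref{lem.R}~(b) shows that $s:=\sup I$ belongs to $I$.
Assume for contradiction that $s<s_0$, and let $(\theta,u(s))$ be the corresponding minimal pair.
Then $\theta<\kappa$. For $s'>s$ close to $s$, we have $u(s')<U(\theta')$ for all $\theta'$ up to
a value slightly larger than $\theta$. We look for the smallest solution $\theta(s')$ to
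$B^+(u(s'),\cdot)=b(s')$. There are two cases.

$\bullet$ If $B_\theta(u(s),\theta)>0$, the implicit function theorem provides a fit. By the
minimality of $(\theta,u(s))$, it coincides with $\theta(s')$ for $s'$ close to $s$. By
\eqref{fit}, the lower right derivative of $\delta$ at $s$ is at least $\Lambda\delta$.

$\bullet$ If $B_\theta(u(s),\theta)=0$, then $h<0$. The right derivative of
$s'\mapsto B(u(s'),\theta)-b(s')$ at $s$ equals $-h\delta/V>0$. Hence $\theta(s')$ exists and is
smaller than $\theta$, and $\theta(s')\to\theta$ as $s'\searrow s$ by minimality. Since
$V_\theta<0$ near $(\theta,u(s))$, we get $\delta(s')\ge V(u(s'),\theta)-v(s')$. By \eqref{veq} and
\eqref{graph}, the lower right derivative of $\delta$ at $s$ is at least $-F_0\delta/V$.

In both cases this derivative exceeds $-L\delta(s)$, so $I$ contains points to the right of $s$.
This contradiction shows that $s_0\in I$.

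\smallskip
\textbf{Step 2.} In general, solve \eqref{plane} on $[s_1,s_0]$ from the same values of $(u,b)$ at
$s_1$, with $v=kb+4\pi r^2(1-\varepsilon)e(r)-u$. As $\varepsilon\searrow0$, the solutions converge
uniformly to the given one. They satisfy $\delta(s_1)>0$, because $e>0$. Step~1 only used that $e$
is a positive, non-increasing and right-continuous function of $r$, so it applies to them. We
conclude with Lemma~\ref{lem.R}~(b).
\end{proof}

\subsection{Radial perturbations of affine stars}

On $\Sigma\cap\{B_\theta>0\}$ we can use $(u,b)$ as local coordinates, and all partial derivatives
in this subsection refer to them. Differentiation along the orbits is $VX+h\partial_b$.
Proposition~\ref{prop.mon} gives
\begin{equation}\label{Vb}
V_b=V_\theta/B_\theta<0,\qquad E_b=V_b-k<0 .
\end{equation}
The solution $(\eta,\psi)$ to \eqref{lin} arises from varying the central pressure at fixed $r$ and
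$e$. It thus gives a non-zero vector $\eta\,\partial_u+w\psi\,\partial_b=\eta X+P\partial_b$ which
annihilates $E$. Since $E_b\neq0$, we see that $\eta$ does not vanish, so $\eta>0$. The function
$z:=P/\eta$ equals $-XE/E_b$, and $VXE+hE_b=2E$ yields
\begin{equation}\label{z}
Vz=h+\frac{2E\,B_\theta}{kB_\theta-V_\theta}\ge h .
\end{equation}
This formula extends $z$ continuously to $\Sigma$, with $z<0$ where $B_\theta=0$. Hence
$B_\theta>0$ on the relatively closed set
\[
\cS:=\Sigma\cap\{z\ge0\}.
\]
Since $\eta>0$, \eqref{lin} and \eqref{Peq} show that $\psi$ and $P$ have negative derivatives at
their zeros. Moreover $P>0$ where $\psi\ge0$. An orbit therefore runs first through
$\cS_1:=\cS\cap\{\psi>0\}$, then possibly through $\cS_2:=\cS\cap\{\psi\le0\}$, and it does not
return to $\cS$ after leaving it.

By scale invariance, $q$ on $\cS_1$ and $\tau$ on $\cS_2$ are locally smooth functions of $(u,b)$.
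We set
\[
\Theta_1=Xq-G_1,\quad\Psi_1=q_b,\qquad\Theta_2=X\tau-G_2,\quad\Psi_2=\tau_b .
\]
The next result is the main ingredient in the proof of Theorem~\ref{th2}.

\begin{proposition}\label{prop.key}
For $i=1,2$, we have $\Theta_i>0$ and $\Psi_i>0$ on $\cS_i$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $y$ stand for $q$ or $\tau$, and drop the index $i$. Regard $G$ and $H$ as
functions of $(u,b,y)$, and let $\widehat X:=X+G\partial_y$ act on such functions.
Lemma~\ref{lem.Ric} says that
\begin{equation}\label{alg}
V\Theta+h\Psi=H .
\end{equation}
We apply $X$ and $\partial_b$ to \eqref{alg}. Using \eqref{Xid} and
$\partial_b\Theta=X\Psi-(f+G_y)\Psi-G_b$, we find
\begin{align}
\Theta_s&=(H_y-XV)\,\Theta+(4g-hf-hG_y)\,\Psi+\widehat XH-hG_b,\label{Th}\\
\Psi_s&=-V_b\,\Theta+(H_y-2+2g+fV+VG_y)\,\Psi+H_b+VG_b .\label{Ps}
\end{align}

\smallskip
\textbf{Step 2. The set $\cS_1$.} Here $q>0$, $G_b=0$ and $G_y=f$, and
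\begin{gather*}
4g-2fh=4d+2g^2>0,\qquad H_b=k+fq+2f^2q^2>0,\\
\widehat XH=2fq\,(g+k+2kg)+f^2q^2(6+10g)>0 .
\end{gather*}
By \eqref{Vb}, the system \eqref{Th}--\eqref{Ps} is thus cooperative, with positive sources. Near
the origin, \eqref{Wu} shows that $q=-wE_b/E_u$ is analytic in $(u,b)$, with
$q=k(3u+b)/3+O(|(u,b)|^2)$. As $s\to-\infty$, it follows that $\Psi_1\to k/3$, that $\Theta_1$ is
bounded, and that $H_y-XV\to-3$. Integrating \eqref{Th} from $-\infty$, we get $\Theta_1>0$ for $s$
close to $-\infty$. Hence $\Theta_1$ and $\Psi_1$ are positive on $\cS_1$.

Suppose that the orbit reaches $\psi=0$, so that $q\to\infty$. Then $H_y=2q_s/q+O(1)$, and
\eqref{Th}--\eqref{Ps} show that $q^{-2}\Theta_1$ and $q^{-2}\Psi_1$ stay bounded away from zero. By
\eqref{ytau}, at the point where $\psi=0$,
\[
(\Theta_2,\Psi_2)=\frac2f\,\lim q^{-2}(\Theta_1,\Psi_1).
\]
So $\Theta_2$ and $\Psi_2$ are positive when the orbit enters $\cS_2$.

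\smallskip
\textbf{Step 3. Three inequalities on $\cS_2$.} Set
\[
\chi:=1-l\tau,\qquad j:=\frac h{u+b}=2(1-l)-g .
\]
By \eqref{omega}, we have $0\le\tau\le2/(1+2l)$, $\omega=2\chi-\tau\ge0$ and $1/(1+2l)\le\chi\le1$.
Expanding $H$ gives
\begin{align}
H&=2+4g+(1-4l-g-8d)\tau+2lf\tau^2\nonumber\\
&=(2+4g)\chi^2+(1-g)\tau+2l(1-l)\tau^2\label{H1}\\
&=\omega+2l\tau^2+4g\chi^2+j\tau .\label{H2}
\end{align}
We claim that
\begin{equation}\label{three}
H>0,\qquad H_b+VG_b>0,\qquad j\le lg\,\omega .
\end{equation}
Since $2\chi^2\ge\tau/(1+2l)$, \eqref{H1} gives $(1+2l)H\ge\tau\,(2+2l+g-2d)$. The last factor is
positive, because $2+2l>g\ge d$ by Lemma~\ref{lem.B}. As $H=2+4g$ for $\tau=0$, the first inequality
follows.

For the second one, we use $0<V\le2u$, $2-f\tau\ge-2d\tau$, $\tau<2$ and $l\tau\le2/3$:
\[
H_b+VG_b=f(4-\tau)+(2u-V)\frac{\tau(2-f\tau)}{(u+b)^2}\ge f\,(4-\tau-4l^2\tau^2)>0 .
\]
Finally, let $x=V/(2u)\in(0,1]$. By \eqref{z}, \eqref{omega} and $g\eta=P-w\psi$,
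\[
j\le\frac{Vz}{u+b}=\frac{x\,lg\,\omega}{1-(1-x)l\tau}\le lg\,\omega .
\]

\smallskip
\textbf{Step 4. The set $\cS_2$.} Assume for contradiction that $\Theta_2\Psi_2$ has a first zero
along an orbit. If $\Psi_2=0$ there, then $\Theta_2>0$ by \eqref{alg} and \eqref{three}. Hence
$(\Psi_2)_s>0$ by \eqref{Ps}, which is impossible. Therefore $\Theta_2=0<\Psi_2$, and $h\Psi_2=H>0$.
In particular $j>0$. It suffices to prove that $K:=h\,(\Theta_2)_s$ is positive at this point.

Let $\Gamma:=uG=\tau(2l+d-lf\tau)$. By \eqref{Th},
\[
K=4gH+\frac jl\Big(u\widehat XH-(d+\Gamma_\tau)H+lj\tau(2-f\tau)\Big).
\]
The operator $u\widehat X$ maps $d$, $g$, $l$, $\tau$ to $df$, $d(1+g)$, $l(1-l+d)$, $\Gamma$,
respectively. Using $f=1+2d$ and $d=lg$, we find that the expression in large parentheses equals
\[
l\,\big(-4(1+g)^2+4(f-g+2dg)\tau+(1-4d^2)\tau^2\big).
\]
Consequently,
\[
K=4g\,(H-j\tau)+j\,\big(-4(1+g)^2+4(f+2dg)\tau+(1-4d^2)\tau^2\big).
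\]
Since $j>0$, we have $g<2(1-l)$, and thus $d\le1/2$ and $l(1+g)^2<1+2g$. Also
$f+2dg\ge l(1+g)^2$. The last bracket is therefore at least $-4(1+g)^2\chi$. By \eqref{three} we
have $\omega>0$, and \eqref{H2} and \eqref{three} give
\[
\frac K{4g}>\omega+4g\chi^2-(1+2g)\chi\omega\ge2g\chi\,(2\chi-\omega)=2g\chi\tau\ge0 .
\]
The proof is complete.
\end{proof}

\subsection{Comparison for stable stars}

\begin{proposition}\label{prop.st}
For a stable $\kappa$-star, the fit of Lemma~\ref{lem.start} can be continued up to $r=R$ within
$\cS$, with $\delta\ge0$. If the star is not affine, the fitted orbit has $z>0$ at $r=R$.
\end{proposition}

\begin{proof}
Let $(-\infty,s_2)$, with $s_2\le\ln R$, be the maximal interval on which the fit can be continued
within $\Sigma\cap\{z>0\}$. There $\delta\ge0$, by Lemma~\ref{lem.start}. Since $B_\theta>0$ on the
compact sets $\cS\cap\{u\ge u_1\}$, \eqref{fit} shows that the fit extends to $s_2$ with values in
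$\cS$.

We write $\bar\psi$, $\bar q$, $\bar\tau$ for the quantities attached to the fitted orbit, and $\psi$,
$q$, $\tau$ for those of the star. Let $y$ stand for $q$ or $\tau$. By \eqref{plane} and \eqref{alg},
\[
\bar y_s=vX\bar y+h\,\partial_b\bar y=vG(u,b,\bar y)+H(u,b,\bar y)-\delta\,\Theta .
\]
Wherever $y$ and $\bar y$ are both defined, Lemma~\ref{lem.Ric} then gives
\begin{equation}\label{comp}
(y-\bar y)_s\ge a\,(y-\bar y)+\delta\,\Theta
\end{equation}
in the sense of measures, with $a$ locally bounded. The last term is non-negative by
Proposition~\ref{prop.key}.

By Lemma~\ref{lem.J}, the star has $P>0$ and $\eta>0$ on $(0,R)$. By \eqref{lin}, there is then
$s_*\le\ln R$ such that $\psi>0$ for $s<s_*$ and $\psi<0$ for $s_*<s<\ln R$.

\smallskip
\textbf{Step 1.} As $s\to-\infty$, both $q$ and $\bar q$ tend to zero, and
$a=fv+g-1+f(1+2g)(q+\bar q)\to-1$. Hence \eqref{comp} gives $\bar q\le q$ as long as $\psi$ and
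$\bar\psi$ are positive. A zero of $\bar\psi$ would make $\bar q$ blow up. Therefore $\bar\psi>0$ at
every $s\le s_2$ with $s<s_*$.

\smallskip
\textbf{Step 2.} We claim that $\bar\tau\le\tau$ at every $s\in[s_*,s_2]$ such that $s<\ln R$ and
$\bar\psi\le0$. Suppose that $\bar\tau>\tau$ at some such point, and go back to the last point where
the condition ``$\bar\psi<0$ and $\bar\tau>\tau$'' fails. It exists because $\bar\psi(s_*)\ge0$ by
Step~1. At that point $\bar\tau=\tau$, since $\tau\ge0$. This contradicts \eqref{comp} and Gronwall's
lemma.

\smallskip
\textbf{Step 3.} Suppose that $s_2<\ln R$. At $s_2$, either $\bar\psi>0$, or
$\bar\tau\le\tau<2/(1+2l)$ by Step~2 and \eqref{omega}. In both cases $z>0$. Since also $b>0$ and
$\theta<\kappa$, the fit can be continued, a contradiction. Thus $s_2=\ln R$.

Finally, assume that the star is not affine and that $z=0$ at $r=R$. Near $R$, the product
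$\delta\,\Theta_2$ is then bounded from below by a positive constant, and
$\bar\tau\le\tau<2/(1+2l)$. Since $\bar\tau$ and $2/(1+2l)$ both tend to $2/3$, the non-negative
function $\tau-\bar\tau$ tends to zero. This contradicts \eqref{comp}, where $a$ is bounded up to $R$.
\end{proof}

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{th1} and Corollary~\ref{cor1}]
Let $r_0<R$. By Proposition~\ref{prop.inv} and Lemma~\ref{lem.R}~(a), there is $\theta$ such that
$(\theta,u)\in\Sigma$, $B(u,\theta)=b$ and $V(u,\theta)\ge v$ at $r_0$. Then $\bar E\ge E>0$, so
$\theta<\kappa$. A translation in $s$ turns this orbit into the required affine star.

For $r_0=R$ we pass to the limit $r_0\nearrow R$ in a compact set $\Sigma\cap\{u\ge u_1\}$. The limit
pair $(\theta,M/R)$ has $B=0$, so $\theta<\kappa$ and $M/R=\cC(\theta)$. Applied to the affine stars
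themselves, this shows that the range of $\cC$ is the set of values of $u$ on $\Sigma\cap\{B=0\}$. By
compactness, $\cC$ attains its maximum.

For the corollary, the case $p(0)\le p_0$ is trivial. Otherwise take $r_0$ with $p(r_0)=p_0$, and
replace the star on $[0,r_0)$ by the affine one. The new star has the same mass and radius, and its
equation of state has the stated form with $\Delta=\bar\rho(r_0)-\varrho(p_0)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $Z(\theta)$ be the value of $z$ at $(\theta,\bar u(\theta))$. It is a continuous function on
$(0,\kappa]$. If $Z(\theta)\ge0$, then $B_\theta>0$ at $\bar u(\theta)$, so $\bar u(\theta)=\cC(\theta)$
and $P>0$ on $(0,R)$. If $Z(\theta)<0$, then $P<0$ somewhere inside the star. By Lemma~\ref{lem.J}, the
affine star is stable if and only if $Z(\theta)\ge0$.

For small $\theta$, the whole star lies near the origin, where $\psi>0$, so $Z(\theta)>0$. On the other
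hand, $Z(\kappa)<0$ because $B_\theta$ vanishes at $\bar u(\kappa)$. Near any $\theta$ with
$Z(\theta)\ge0$, we have $\cC'=-B_\theta/B_u>0$.

Suppose that $Z(\theta)=0$. At the surface we have $b=0$, $l=1$, $f=1+2g$ and $\tau=2/3$. Hence
$G_2=2(4-g)/(9u)>0$ by Lemma~\ref{lem.B}. In the coordinates $(u,b)$, Proposition~\ref{prop.key} gives
\[
\partial_u\tau=\Theta_2+G_2+g\Psi_2>0 .
\]
The surface value of $\tau$, which is defined for nearby $\theta$ by the same formula, is therefore
increasing in $\theta$. By \eqref{omega}, $Z$ passes from positive to negative values at each of its
zeros. Consequently it has exactly one zero $\theta_*$, and the stable affine stars are those with
$\theta\le\theta_*$.

At fixed $e$, the parameter $\theta$ increases with $p(0)$. The radius has derivative $R\psi/g$ with
respect to $p(0)$, so the mass has derivative $R\,(\eta+w\psi/g)=RP/g$, all quantities being evaluated
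at the surface. Thus $\cM'>0$ on $(0,\theta_*)$ and $\cM'<0$ just to the right of $\theta_*$.

Consider now a stable $\kappa$-star. At $r=R$, Proposition~\ref{prop.st} provides an affine star with the
same mass and radius, whose parameter satisfies $Z(\theta)\ge0$ and whose constant $\bar e$ is at least
$\rho(R)$. Hence $\theta\le\theta_*$ and
\[
M/R=\cC(\theta)\le\cC(\theta_*),\qquad M\sqrt{\rho(R)}\le\cM(\theta)\le\cM(\theta_*).
\]
If the star is not affine, then $Z(\theta)>0$, so $\theta<\theta_*$ and both inequalities in
\eqref{bounds} are strict. For affine stars, the case of equality follows from the monotonicity of $\cC$
and $\cM$.
\end{proof}

\end{document}
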